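\documentclass[11pt,a4paper,twoside]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[left=3.2cm,right=3.2cm,top=2.7cm,bottom=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RT}{{\mathbb{R}^3}}
\newcommand{\n}{\nabla}
\newcommand{\de}{\partial}
\newcommand{\irt}{\int_{\RT}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\title[No solitary waves in a rotating ideal fluid]{Nonexistence of solitary waves for the three-dimensional Euler equations with Coriolis force}
\author{Claude}
\date{Autonomous unpublished manuscript}

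\begin{document}

\begin{abstract}
We show that the incompressible Euler equations in uniformly rotating three-dimensional space have no nontrivial travelling wave in $H^s(\RT)$, $s>5/2$, whatever its velocity, size or shape. The result also holds for Lipschitz flows with finite energy and enstrophy whose vorticity tends to zero at infinity.
\end{abstract}

\maketitle

\section{Introduction}

The Euler--Coriolis system
\begin{equation}\label{EC}\tag{$\mathcal{EC}$}
\begin{array}{l}
\de_t v+v\cdot\n v+\Omega\, e_3\times v+\n P=0,\\
\dv v=0,
\end{array}
\end{equation}
governs an ideal incompressible fluid observed from a frame which rotates about the vertical axis. The unknowns are the velocity $v:\R\times\RT\to\RT$ and the pressure $P:\R\times\RT\to\R$, and $\Omega\in\R$ is twice the angular speed of the frame.

We ask whether a localized vortex can move through such a fluid without changing its shape. This leads to the ansatz
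\begin{equation}\label{ansatz}
v(t,x)=u(x-ct),\qquad P(t,x)=p(x-ct),
\end{equation}
with $c\in\RT$, and hence to the problem
\begin{equation}\label{P}\tag{$\mathcal{P}$}
\begin{cases}
(u-c)\cdot\n u+\Omega\, e_3\times u+\n p=0,\\
\dv u=0.
\end{cases}
\end{equation}

For $\Omega=0$ there are many solutions of finite energy. Hill's spherical vortex \cite{Hill} and the vortex rings of Fraenkel and Berger \cite{FB} are examples with $c\neq0$, and Gavrilov \cite{Gav} found smooth compactly supported solutions with $c=0$.

For $\Omega\ne0$ the problem goes back to Taylor \cite{T}, who gave exact solutions with $c$ parallel to the axis. Long \cite{Long} observed that the axisymmetric equation becomes linear on the streamlines which come from infinity, and Scase and Terry \cite{ST} studied rotating counterparts of Hill's vortex. These exact solutions are surrounded by inertial waves of infinite energy. For other directions of motion, the wave pattern produced by a travelling disturbance is described by the linear theory of Lighthill \cite{L2}. Vortex rings in a rotating fluid have also been studied experimentally and numerically, see \cite{EVH,VO}.

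The strongest rigorous information known to us comes from the Cauchy problem. Guo, Pausader and Widmayer \cite{GPW} proved that small, smooth and localized axisymmetric data generate global solutions of \eqref{EC} which disperse, and Ren and Tian \cite{RT} removed the symmetry assumption. These theorems exclude travelling waves which are small in suitable weighted norms, but give no information on large ones. Linear resonance does not decide the matter either, because the radiation emitted by a nonlinear wave may cancel. As far as we know, it has remained open whether \eqref{P} has a nontrivial solution in the Sobolev spaces in which \eqref{EC} is locally well posed.

Our purpose is to answer this question. We work in a larger class, which allows the vorticity to jump as it does in Hill's vortex.

\begin{definition}\label{de:loc}
Let $D\subset\RT$ be an open set with compact, possibly empty, complement. We call $u$ a {\em localized solution} of \eqref{P} in $D$ if
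\begin{itemize}
\item[1.] $u:D\to\RT$ is Lipschitz continuous,
\item[2.] \eqref{P} holds a.e. in $D$ for some locally Lipschitz function $p$,
\item[3.] the essential supremum of $|u|+|\curl u|$ over $\{|x|>R\}$ tends to $0$ as $R\to+\infty$.
\end{itemize}
\end{definition}

\begin{definition}\label{de:sol}
A {\em solitary wave} is a localized solution of \eqref{P} in $\RT$ with finite energy and finite enstrophy, that is, with $u\in H^1(\RT)$.
\end{definition}

Our main result requires no symmetry, no smallness and no rate of decay.

\begin{theorem}\label{th:main}
Let $\Omega\neq0$ and $c\in\RT$. Then every solitary wave vanishes identically.
\end{theorem}

If $u\in H^s(\RT)$ with $s>5/2$, then $u$ and $\n u$ are continuous and tend to zero at infinity, and \eqref{P} forces $\n p$ to be bounded. This gives the following consequence.

\begin{corollary}
If $\Omega\ne0$ and $s>5/2$, then $v=0$ is the only solution of \eqref{EC} of the form \eqref{ansatz} with $u\in H^s(\RT)$.
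\end{corollary}

Thus, within this class, neither vortex rings nor Gavrilov's flows survive a background rotation, however slow.

The heart of the matter is the {\em oblique} case $c\times e_3\neq0$, in which the problem does not reduce to a linear one. There are two difficulties. The first is topological, since a travelling vortex could carry a region of fluid along with it. The next theorem rules this out without any integrability assumption. It also applies to a solid body.

\begin{theorem}\label{th:trap}
Let $\Omega\neq0$ and $c\times e_3\ne0$.
\begin{itemize}
\item[(i)] If $u$ is a localized solution of \eqref{P} in $\RT$, then every integral curve of $u-c$ tends to infinity in both time directions.
\item[(ii)] Let $K$ be the closure of a nonempty bounded open set with smooth boundary. Then \eqref{P} has no localized solution in $\RT\setminus K$ such that $u-c$ is tangent to $\de K$.
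\end{itemize}
\end{theorem}

The proof uses the fact that the relative velocity and the absolute vorticity commute, which is the basis of Arnold's description of steady flows \cite{A}. The underlying mechanism is familiar from Lighthill's work \cite{L1}: a vortex line which is caught on an obstacle is stretched without bound.

Once trapping is excluded, we prove a Pohozaev type identity. If the horizontal axes are chosen so that $c=(c_1,0,c_3)$, it reads
\begin{equation}\label{poho}
\irt \big(u_2^2+2u_3^2\big)\,dx=\frac{2c_3}{c_1}\irt u_1u_3\,dx .
\end{equation}
Formally, \eqref{poho} arises from rescaling the Lagrangian displacement by a linear map which stretches along $c$ and contracts along $e_3$. Anisotropic rescalings were used in a similar way by de Bouard and Saut \cite{dBS} for the Kadomtsev--Petviashvili equations. The second difficulty appears here: neither the displacement nor the pressure is known to be square integrable, so the formal computation involves integrals which may diverge. We therefore isolate one absolutely convergent integral and evaluate it twice, by two different approximations. Finally, we show that the right hand side of \eqref{poho} vanishes by adapting a Fourier argument of Gravejat \cite{Gr} for supersonic Gross--Pitaevskii waves.

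The remaining sections are arranged in the following way.
\\
Section \ref{se:pre} introduces the Bernoulli function and two conservation laws.
\\
In Section \ref{se:str} we construct global Lagrangian coordinates in the oblique case and obtain Theorem \ref{th:trap}.
\\
Section \ref{se:en} contains the proof of \eqref{poho} and settles the oblique case.
\\
Section \ref{se:ax} treats the simpler cases in which $c$ is vertical or zero, and completes the proof of Theorem \ref{th:main}. An anisotropic Sobolev inequality is proved in Appendix \ref{app}.

A few words on notation. We write $\|\cdot\|_r$ for the norm of $L^r(\RT)$, $B_R$ for the open ball of radius $R$ about the origin, and $\one_A$ for the characteristic function of a set $A$. The letter $C$ stands for positive constants whose value is irrelevant. Throughout, $\chi\in C_0^\infty(B_2)$ is a fixed function with $0\le\chi\le1$ and $\chi=1$ in $B_1$. Divergences are taken in the sense of distributions. By mollification, an equation $\dv F=0$ with $F\in L^1_{\rm loc}$ may be tested against any compactly supported Lipschitz function.

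\section{Preliminary framework}\label{se:pre}

From now on $\Omega\neq0$. For $\lambda>0$, the substitution
\[
u\mapsto \frac{u(\lambda\,\cdot)}{\lambda\Omega},\qquad
p\mapsto \frac{p(\lambda\,\cdot)}{(\lambda\Omega)^2},\qquad
c\mapsto \frac{c}{\lambda\Omega}
\]
turns \eqref{P} into the same problem with $\Omega=1$. After a suitable choice of $\lambda$ and a rotation about the vertical axis, we may therefore assume that
\[
\Omega=1,\qquad k:=-c=(\kappa,0,\beta),\qquad \kappa\in\{0,1\},\quad\beta\in\R .
\]
The oblique case is $\kappa=1$.

Given a localized solution, we set
\[
\omega=\curl u,\qquad V=k+u,\qquad W=e_3+\omega,
\]
\[
g=k\cdot u+\tfrac12|u|^2,\qquad q=p+g,\qquad H=\kappa x_2-q .
\]
The relative velocity $V$ and the absolute vorticity $W$ are bounded and divergence free. Up to sign, $H$ is the Bernoulli function. The components of the momentum equation are
\begin{align}
\dv(u_1V)-u_2+\de_1p&=0,\label{m1}\\
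\dv(u_2V)+u_1+\de_2p&=0,\label{m2}\\
\dv(u_3V)+\de_3p&=0.\label{m3}
\end{align}
Since $V\cdot\n u=\omega\times V+\n g$ and $e_3\times k=\kappa e_2$, they can also be written in either of the forms
\begin{equation}\label{bern}
\n q=-\omega\times V-e_3\times u,\qquad\qquad \n H=W\times V .
\end{equation}
In particular $\n q$ is bounded and tends to zero at infinity, and
\begin{equation}\label{tang}
V\cdot\n H=W\cdot\n H=0\quad\hbox{a.e.}
\end{equation}

If $u$ is a solitary wave, then $g\in H^1(\RT)$ and $\n q,\n p\in L^2(\RT)$. In this case we always choose the additive constant in the pressure so that $p,q\in L^6(\RT)$, as Sobolev's inequality permits. Being Lipschitz, $q$ then tends to zero at infinity.

Our first conservation law is a form of the conservation of helicity.

\begin{proposition}\label{pr:hel}
Let $u$ be a solitary wave and
\[
F=u\times\n q-u_3u+\tfrac12|u|^2e_3 .
\]
Then $F\in L^1(\RT)$ and $\irt F\cdot\n\psi\,dx=0$ for every Lipschitz function $\psi:\RT\to\R$.
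\end{proposition}

\begin{proof}
Integrability is clear. By \eqref{bern} and the identity $\omega\times u=u\cdot\n u-\frac12\n|u|^2$,
\[
\dv(u\times\n q)=\omega\cdot\n q=e_3\cdot(\omega\times u)=\dv\big(u_3u-\tfrac12|u|^2e_3\big).
\]
Hence $\dv F=0$. Test this equation against $\psi\,\chi(\cdot/R)$. The field $\psi\,\n(\chi(\cdot/R))$ is bounded uniformly for $R\ge1$ and vanishes in $B_R$, so the claim follows on letting $R\to+\infty$.
\end{proof}

We denote by $\Phi_s$, $s\in\R$, the flow of $V$, and call its orbits {\em streamlines}. When $D=\RT\setminus K$ as in Theorem \ref{th:trap}(ii), we first extend $V$ to a bounded Lipschitz field on $\RT$. Then $\de K$, and hence $D$, is invariant under the flow, by tangency and uniqueness for ordinary differential equations. In both cases $\Phi_s$ is a bi-Lipschitz homeomorphism of $\RT$, and $\det D\Phi_s=1$ a.e. in $D$ by Liouville's theorem.

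The second conservation law is the following standard fact.

\begin{lemma}\label{le:tr}
Let $O\subset D$ be open and invariant under the flow, and let $f\in L^1_{\rm loc}(O)$. Then $\dv(fV)=0$ in $O$ if and only if, for every $s\in\R$, $f\circ\Phi_s=f$ a.e. in $O$.
\end{lemma}

\begin{proof}
For $\varphi\in C_0^\infty(O)$, the function $\varphi\circ\Phi_\tau$ is Lipschitz with compact support in $O$, and $\de_\tau(\varphi\circ\Phi_\tau)=(V\cdot\n\varphi)\circ\Phi_\tau=V\cdot\n(\varphi\circ\Phi_\tau)$ a.e. Since the flow preserves volume,
\[
\int_O(f\circ\Phi_{-s}-f)\,\varphi\,dx=\int_0^s\!\int_O fV\cdot\n(\varphi\circ\Phi_\tau)\,dx\,d\tau .
\]
This gives one implication, and differentiation at $s=0$ gives the other.
\end{proof}

\section{Streamlines of an oblique wave}\label{se:str}

Throughout this section $\kappa=1$, and $u$ is a localized solution either in $D=\RT$ or in $D=\RT\setminus K$ with $V$ tangent to $\de K$.

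Fix $R>0$ so large that $\RT\setminus D\subset B_R$ and
\[
|u|\le\tfrac12,\qquad|\n q|\le\tfrac12\qquad\hbox{a.e. outside }B_R .
\]
Then $V_1\ge1/2$ outside $B_R$, and $q$ is $\frac12$-Lipschitz on the plane $\Sigma=\{x_1=-2R\}$. Consequently, for each $(h,r)\in\R^2$ there is exactly one point
\[
\sigma(h,r)=(-2R,\,y(h,r),\,r)\in\Sigma\qquad\hbox{with}\quad H(\sigma(h,r))=h .
\]
The map $\sigma:\R^2\to\Sigma$ is bi-Lipschitz, and $2/3\le\de_hy\le2$ a.e. We define
\[
X(s,h,r)=\Phi_s(\sigma(h,r)),\qquad J=\det DX,\qquad O=X(\RT)\subset D .
\]

\begin{proposition}\label{pr:X}
We have $O=\RT$, and $X$ is a locally bi-Lipschitz homeomorphism of $\RT$. Moreover:
\begin{itemize}
\item[(i)] $H\circ X=h$ and $C^{-1}\le J\le C$ a.e.;
\item[(ii)] there is $m\in L^\infty(\RT)$ such that, a.e.,
\begin{equation}\label{cauchy}
\de_sX=V\circ X,\qquad \de_rX=J\,W\circ X-m\,V\circ X;
\end{equation}
\item[(iii)] $|X_1(s,h,r)|\ge|s|/2-C$ for all $(s,h,r)$.
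\end{itemize}
\end{proposition}

\begin{proof}
We divide the argument into three steps.

{\it 1st step}: local properties of $X$.\\
Since $V_1>0$ on $\Sigma$, a streamline meets $\Sigma$ at most once, so $X$ is injective. Since $V_1\ge1/2$ near $\Sigma$, every point near $\Sigma$ reaches $\Sigma$ at a time which is a Lipschitz function of the point. Together with
\begin{equation}\label{group}
X(s+s',h,r)=\Phi_{s'}(X(s,h,r)),
\end{equation}
this shows that $O$ is open and that $X:\RT\to O$ is a locally bi-Lipschitz homeomorphism. By \eqref{tang} and the chain rule, $\de_s(H\circ X)=0$ a.e. Hence $H\circ X=h$.

For $|s|\le1$ the Lipschitz constant of $\Phi_s-{\rm id}$ is at most $C|s|$. Therefore $DX$ is bounded on $\{|s|\le1\}$, and there
\[
J=\det\big(V\circ\sigma,\,\de_h\sigma,\,\de_r\sigma\big)+O(|s|)=(V_1\circ\sigma)\,\de_hy+O(|s|).
\]
So there is $\delta\in(0,1)$ such that $C^{-1}\le J\le C$ and $V_1\circ X\ge1/2$ a.e. in the slab $\{|s|<\delta\}$. By \eqref{group}, and since $\det D\Phi_{s'}=1$, the bounds on $J$ hold a.e. in $\RT$. This proves (i).

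{\it 2nd step}: transport of the vorticity.\\
For a locally integrable vector field $A$ on $O$, let
\[
A^\sharp=J\,(DX)^{-1}(A\circ X)
\]
be its Piola transform. By a change of variables, $\dv A=0$ implies $\dv A^\sharp=0$. Moreover, linear algebra and the chain rule give
\begin{equation}\label{piola}
\begin{aligned}
(DX)^T\big((A\times B)\circ X\big)&=J^{-1}A^\sharp\times B^\sharp,\\
(\n f_1\times\n f_2)^\sharp&=\n(f_1\circ X)\times\n(f_2\circ X)
\end{aligned}
\end{equation}
for vector fields $A,B$ and locally Lipschitz functions $f_1,f_2$.

We have $V^\sharp=Je_1$, so the equation $W\times V=\n H$ becomes $W^\sharp\times e_1=e_2$. Hence
\begin{equation}\label{Wsharp}
W^\sharp=(m,0,1)
\end{equation}
for some locally bounded function $m$, and this is \eqref{cauchy}. In the slab $\{|s|<\delta\}$ we know that $\de_rX$ is bounded and $|V\circ X|\ge1/2$, so $m$ is bounded there. But $\dv W^\sharp=0$ says that $m$ does not depend on $s$. This proves (ii).

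In particular $\de_rX$ is bounded on the whole of $\RT$. Since $X$ is continuous,
\begin{equation}\label{close}
|X(s,h,r)-X(s,h,r')|\le C|r-r'|\qquad\hbox{for all }s,h,r,r'\in\R .
\end{equation}

{\it 3rd step}: no streamline is delayed indefinitely.\\
For $s\le0$ we clearly have $X_1\le-2R+s/2$. Let $r_0=R+8R\|V\|_\infty$. If $|r|\ge r_0$, then $|X_3(s,h,r)|\ge R$ for $0\le s\le8R$. During this time the streamline stays outside $B_R$, so it reaches $\{x_1\ge2R\}$, and it cannot leave that half-space afterwards. Thus
\[
X_1(s,h,r)\ge-2R+s/2\qquad\hbox{for }s\ge0,\ |r|\ge r_0 .
\]
By \eqref{close} with $r'=r_0$, the same bound holds for $|r|\le r_0$, up to an additive constant. This proves (iii).

Suppose that a sequence $X(s_n,h_n,r_n)$ is bounded. Then $s_n$ is bounded by (iii). Since $V$ is bounded, $\sigma(h_n,r_n)$ is bounded too, and so is $(h_n,r_n)$. It follows that $O$ is closed in $\RT$. Being also open and nonempty, it is the whole space.
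\end{proof}

\begin{proof}[Proof of Theorem \ref{th:trap}]
By Proposition \ref{pr:X} we have $\RT=O\subset D$, which is impossible if $D=\RT\setminus K$. If $D=\RT$, every streamline is of the form $s\mapsto X(s,h,r)$ up to a shift in time, and we conclude by Proposition \ref{pr:X}(iii).
\end{proof}

In particular, all the level sets of $H$ are topological planes. We shall use this information through the following orthogonality property. Let us say that a field $\gamma\in L^1_{\rm loc}(\RT;\RT)$ is {\em $H$-closed} if $\dv(\gamma\times\n H)=0$, or equivalently if
\[
\irt\gamma\cdot(\n\varphi\times\n H)\,dx=0
\]
for every compactly supported Lipschitz function $\varphi$.

\begin{proposition}\label{pr:orth}
Let $Y=f_1V+f_2W$ with $f_1,f_2\in L^2(\RT)$, and assume that $\dv Y=0$. Then $\irt\gamma\cdot Y\,dx=0$ for every $H$-closed field $\gamma\in L^2(\RT;\RT)$.
\end{proposition}

\begin{proof}
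Let $\mathcal E$ be the closed subspace of $L^2(\RT;\RT)$ formed by the divergence free fields $G=(G_1,0,G_3)$. The fields
\[
\n\psi\times e_2=(-\de_3\psi,0,\de_1\psi),\qquad\psi\in C_0^\infty(\RT),
\]
are dense in $\mathcal E$. Indeed, if $G\in\mathcal E$ is orthogonal to all of them, then $\de_1G_3=\de_3G_1$. Hence $(\de_1^2+\de_3^2)G=0$, and taking the Fourier transform gives $G=0$.

By \eqref{Wsharp} and Proposition \ref{pr:X}, the field
\[
Y^\sharp=(J\,f_1\circ X+m\,f_2\circ X,\ 0,\ f_2\circ X)
\]
belongs to $\mathcal E$. Choose $\psi_n\in C_0^\infty(\RT)$ such that $G^n:=\n\psi_n\times e_2-Y^\sharp\to0$ in $L^2$, and let $\varphi_n=\psi_n\circ X^{-1}$. These functions are Lipschitz with compact support, and by \eqref{piola}
\[
(\n\varphi_n\times\n H-Y)\circ X=J^{-1}\big(G^n_1\,\de_sX+G^n_3\,\de_rX\big).
\]
Since $J$, $J^{-1}$, $\de_sX$ and $\de_rX$ are bounded, $\n\varphi_n\times\n H\to Y$ in $L^2(\RT)$. The claim follows.
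\end{proof}

\begin{remark}
We have no global bound on $\de_hX$, which measures the shear between neighbouring level sets of $H$. None is used in this paper.
\end{remark}

\section{Energy of oblique solitary waves}\label{se:en}

Throughout this section $\kappa=1$ and $u$ is a solitary wave. We introduce the constant vector $\ell=e_3-\beta e_1$ and the square integrable fields
\[
Y=u-\ell\times\n q,\qquad\qquad Z=u_2V-g\,e_2 .
\]

\begin{lemma}\label{le:Y}
We have $\dv Y=0$ and
\begin{gather}
Y=(\ell\cdot u)\,W-(\ell\cdot\omega)\,V,\label{Y1}\\
Y_1=u_1+\de_2q=-\dv Z,\label{Y2}\\
\irt u\cdot Y\,dx=\irt\Big(\frac12|u|^2+u_3^2-\beta u_1u_3\Big)dx .\label{Y3}
\end{gather}
\end{lemma}

\begin{proof}
Both $u$ and $\ell\times\n q$ are divergence free. Note that $\ell\cdot k=0$, $\ell\cdot e_3=1$ and $\ell\times e_2=-k$. Taking the vector product of $\ell$ with the equation $e_2-\n q=W\times V$, we find
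\[
-k-\ell\times\n q=(\ell\cdot u)\,W-(1+\ell\cdot\omega)\,V,
\]
which is \eqref{Y1}. Formula \eqref{Y2} is a restatement of \eqref{m2}. Finally, $u\cdot Y=|u|^2+\ell\cdot(u\times\n q)$, so \eqref{Y3} follows from Proposition \ref{pr:hel} with $\psi(x)=\ell\cdot x$.
\end{proof}

We now compute the absolutely convergent integral $\irt Z\cdot\n q\,dx$ in two ways. The first one uses the conservation of energy and a cut-off function with parabolic scaling.

\begin{proposition}\label{pr:A}
We have
\[
\irt Z\cdot\n q\,dx=\irt\Big(u_1^2+\beta u_1u_3-\frac12|u|^2\Big)dx .
\]
\end{proposition}

\begin{proof}
By \eqref{m3}, the function $f=p+u_3V_3$ satisfies $\de_3f=-\de_1(u_3V_1)-\de_2(u_3V_2)$. Lemma \ref{le:app} gives $f\in L^4(\RT)$, and therefore $p\in L^4(\RT)$.

For $L\ge1$ let
\[
\varphi(x)=x_1\,\chi\Big(\frac{x_1}L,\frac{x_2}L,\frac{x_3}{L^2}\Big).
\]
Then $\varphi=x_1$ in $B_L$, the support $S_L$ of $\varphi$ has measure at most $CL^4$, and
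\[
|\n\varphi|\le C,\qquad|\de_3\varphi|+|D^2\varphi|\le\frac CL\,\one_{S_L\setminus B_L}.
\]
By H\"older's inequality, as $L\to+\infty$,
\begin{equation}\label{err}
\irt|p|\,|u|\,\big(|\de_3\varphi|+|D^2\varphi|\big)\,dx\le C\|p\|_4\,\|u\|_{L^2(\RT\setminus B_L)}\to0 .
\end{equation}

Multiplying the momentum equation by $u$, we get $\dv(\frac12|u|^2V+pu)=0$. Hence, by \eqref{err},
\begin{equation}\label{en}
\frac12\irt|u|^2\,V\cdot\n\varphi\,dx+\irt p\,(u_1\de_1\varphi+u_2\de_2\varphi)\,dx\to0 .
\end{equation}
In the second integral we substitute for $u_1$ and $u_2$ from \eqref{m2} and \eqref{m1}. It becomes
\[
\frac12\irt\big(\de_1(p^2)\,\de_2\varphi-\de_2(p^2)\,\de_1\varphi\big)dx
+\irt\big(u_2V\cdot\n(p\,\de_1\varphi)-u_1V\cdot\n(p\,\de_2\varphi)\big)dx .
\]
The first of these terms is zero. By \eqref{err} and dominated convergence, the second tends to $\irt u_2V\cdot\n p\,dx$. So \eqref{en} yields
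\begin{equation}\label{en2}
\irt u_2V\cdot\n p\,dx=-\frac12\irt(1+u_1)|u|^2\,dx .
\end{equation}

Since $g\in H^1(\RT)$, formula \eqref{Y2} gives
\[
\irt Z\cdot\n g\,dx=\irt g\,(u_1+\de_2p+\de_2g)\,dx=\irt g\,(u_1+\de_2p)\,dx .
\]
Adding the integral of $Z\cdot\n p=u_2V\cdot\n p-g\,\de_2p$, we obtain
\[
\irt Z\cdot\n q\,dx=\irt(u_2V\cdot\n p+g\,u_1)\,dx .
\]
It remains to insert \eqref{en2} and $g=u_1+\beta u_3+\frac12|u|^2$. The cubic terms cancel.
\end{proof}

The second computation relies on Section \ref{se:str}. Consider the Lipschitz field
\[
\alpha=u-q\,e_1 .
\]
We have $\curl\alpha=W+\n H\times e_1$, and so, by \eqref{tang},
\[
\dv(\alpha\times\n H)=\curl\alpha\cdot\n H=0 .
\]
Thus $\alpha$ is $H$-closed. Proposition \ref{pr:orth} does not apply to it directly, because $q$ need not be square integrable. We shall subtract from $\alpha$ a copy of itself, translated far away along the level sets of $H$.

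\begin{proposition}\label{pr:B}
We have
\[
\irt Z\cdot\n q\,dx=\irt u\cdot Y\,dx .
\]
\end{proposition}

\begin{proof}
{\it 1st step}: we flatten the level sets of $H$ near infinity.\\
Since $q$ and $\n q$ tend to zero at infinity, we can fix $L$ so large that $\tilde q=(1-\chi(\cdot/L))\,q$ satisfies $|\n\tilde q|\le1/2$ a.e. Set $\tilde H=x_2-\tilde q$ and
\[
\Psi(x)=(x_1,H(x),x_3),\qquad\tilde\Psi(x)=(x_1,\tilde H(x),x_3).
\]
The map $\Psi$ is Lipschitz, $\tilde\Psi$ is a bi-Lipschitz homeomorphism of $\RT$ with Jacobian $\de_2\tilde H\ge1/2$, and the two maps agree outside $B_{2L}$. Define
\[
\zeta=q\circ\tilde\Psi^{-1},\qquad
A_j=\Big(u_j-u_2\,\frac{\de_j\tilde H}{\de_2\tilde H}\Big)\circ\tilde\Psi^{-1},\quad j=1,3 .
\]
Then $\zeta$ is bounded and $\n\zeta,A_1,A_3\in L^2(\RT)$. For $\psi\in C_0^\infty(\RT)$ we have
\begin{equation}\label{cross}
\n(\psi\circ\tilde\Psi)\times\n\tilde H
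=(\de_1\psi\circ\tilde\Psi)\,(0,-\de_3\tilde H,\de_2\tilde H)+(\de_3\psi\circ\tilde\Psi)\,(-\de_2\tilde H,\de_1\tilde H,0),
\end{equation}
and the same formula holds without the tildes. A change of variables gives
\[
\Lambda(\psi):=\irt\alpha\cdot\big(\n(\psi\circ\tilde\Psi)\times\n\tilde H\big)\,dx
=\irt\big(A_3\,\de_1\psi-(A_1-\zeta)\,\de_3\psi\big)\,dy .
\]

{\it 2nd step}: there are $E_1,E_3\in L^2(\RT)$ such that
\begin{equation}\label{E}
\de_1E_3=\de_3(E_1-\zeta)\qquad\hbox{in }\RT .
\end{equation}
Let $Q=(-a,a)^3$ contain $\Psi(\overline B_{2L})\cup\tilde\Psi(\overline B_{2L})$. Suppose first that $\de_1\psi=\de_3\psi=0$ in $Q$. By \eqref{cross}, the fields $\n(\psi\circ\tilde\Psi)\times\n\tilde H$ and $\n(\psi\circ\Psi)\times\n H$ both vanish in $B_{2L}$, so they coincide a.e. Since $\psi\circ\Psi$ has compact support and $\alpha$ is $H$-closed, we get $\Lambda(\psi)=0$.

Now let $\psi\in C_0^\infty(\RT)$ be arbitrary. Fix $\theta\in C_0^\infty(2Q)$ with $\theta=1$ in $Q$, and let $\bar\psi(y_2)$ be the mean of $\psi(\cdot,y_2,\cdot)$ over the square $(-2a,2a)^2$. The previous observation applies to $\psi-\theta(\psi-\bar\psi)$. By Poincar\'e's inequality on each such square,
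\[
|\Lambda(\psi)|=\big|\Lambda\big(\theta(\psi-\bar\psi)\big)\big|\le C\big(\|\de_1\psi\|_2+\|\de_3\psi\|_2\big).
\]
The Riesz representation theorem provides $A_1',A_3'\in L^2(\RT)$ such that
\[
\Lambda(\psi)=\irt(A_3'\,\de_1\psi-A_1'\,\de_3\psi)\,dy\qquad\hbox{for all }\psi\in C_0^\infty(\RT).
\]
Then \eqref{E} holds with $E_j=A_j-A_j'$.

{\it 3rd step}: translation.\\
Fix a mollifier $\rho\in C_0^\infty(B_1)$. For $f\in L^1_{\rm loc}(\RT)$ and $T>0$ write
\[
f^{(T)}(y)=(\rho*f)(y+Te_3).
\]
If $f\in L^2(\RT)$, then $\rho*f$ is square integrable, continuous, and tends to zero at infinity. Since $\Psi=\tilde\Psi$ outside $B_{2L}$, the functions $f^{(T)}\circ\Psi$ are bounded in $L^2(\RT)$ uniformly in $T$, and they tend to zero locally uniformly. Hence
\begin{equation}\label{weak}
f^{(T)}\circ\Psi\rightharpoonup0\quad\hbox{in }L^2(\RT)\hbox{ as }T\to+\infty,\qquad\hbox{for every }f\in L^2(\RT).
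\end{equation}
Let $q_T=q-\zeta^{(T)}\circ\Psi$. Outside $B_{2L}$ it equals $(\zeta-\zeta^{(T)})\circ\tilde\Psi$, and
\[
\|\zeta-\zeta^{(T)}\|_2\le(T+1)\,\|\n\zeta\|_2 .
\]
Therefore $q_T\in H^1(\RT)$. As $D\Psi$ is bounded, \eqref{weak} applied to $\n\zeta$ shows that $\n q_T\rightharpoonup\n q$ in $L^2(\RT)$.

By \eqref{E} there is a smooth function $\Pi$ on $\RT$, depending on $T$, with $\de_1\Pi=E_1^{(T)}-\zeta^{(T)}$ and $\de_3\Pi=E_3^{(T)}$. The field
\[
\alpha_T:=(\de_1\Pi\,e_1+\de_3\Pi\,e_3)\circ\Psi=\n(\Pi\circ\Psi)-(\de_2\Pi\circ\Psi)\,\n H
\]
is $H$-closed, because $\alpha_T\times\n H=\n(\Pi\circ\Psi)\times\n H$ is divergence free. Hence
\[
\alpha-\alpha_T=u-q_T\,e_1-\big(E_1^{(T)}e_1+E_3^{(T)}e_3\big)\circ\Psi
\]
is $H$-closed and belongs to $L^2(\RT)$. By Lemma \ref{le:Y} and Proposition \ref{pr:orth}, it is orthogonal to $Y$. Using \eqref{weak} and then \eqref{Y2}, we conclude that
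\[
\irt u\cdot Y\,dx=\lim_{T\to+\infty}\irt q_TY_1\,dx=\lim_{T\to+\infty}\irt Z\cdot\n q_T\,dx=\irt Z\cdot\n q\,dx .\qedhere
\]
\end{proof}

Propositions \ref{pr:A} and \ref{pr:B}, together with \eqref{Y3}, give
\begin{equation}\label{poho2}
\irt(u_2^2+2u_3^2)\,dx=2\beta\irt u_1u_3\,dx,
\end{equation}
which is \eqref{poho}. To handle the right hand side we use, as in \cite{Gr}, the fact that the Fourier transform of the nonlinear term must vanish at resonant frequencies.

\begin{proposition}\label{pr:F}
We have $\displaystyle\irt u_1u_3\,dx=0$.
\end{proposition}

\begin{proof}
Write $\hat f(\xi)=\irt e^{-ix\cdot\xi}f(x)\,dx$, and let $S=u\otimes u$. Since $S\in L^1(\RT)$, the matrix $\hat S$ is continuous. Every term of the momentum equation belongs to $L^2(\RT)$, and
\begin{equation}\label{four}
i(k\cdot\xi)\,\hat u+e_3\times\hat u+\widehat{\n p}=-i\hat S\xi\qquad\hbox{a.e.}
\end{equation}
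Here $\widehat{\n p}$ is parallel to $\xi$ and $\xi\cdot\hat u=0$.

For $\xi=(\xi',\xi_3)$ with $\xi'\neq0$, set
\[
a=\frac{e_3\times\xi}{|\xi'|},\qquad b=\frac{\xi\times a}{|\xi|},\qquad \mu(\xi)=\xi_1+\beta\xi_3+\frac{\xi_3}{|\xi|}.
\]
The vectors $a,b$ form an orthonormal basis of $\xi^\perp$ with $a\times b=\xi/|\xi|$. Extending the dot product bilinearly to complex vectors, we find
\[
(a+ib)\cdot(e_3\times\hat u)=\frac{i\xi_3}{|\xi|}\,(a+ib)\cdot\hat u .
\]
Hence \eqref{four} implies
\begin{equation}\label{res}
\mu(\xi)\,(a+ib)\cdot\hat u(\xi)=-(a+ib)\cdot\hat S(\xi)\,\xi\qquad\hbox{a.e.}
\end{equation}
For almost every $\xi'$, the function $\hat u(\xi',\cdot)$ belongs to $L^2(\R)$ and \eqref{res} holds for a.e. $\xi_3$. For such a $\xi'$, the continuous right hand side of \eqref{res} vanishes at every zero of the smooth function $\mu(\xi',\cdot)$, because $1/\mu(\xi',\cdot)$ is not square integrable near a zero.

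If $|\xi'|$ is small, $\mu(\xi',\cdot)$ takes opposite signs at $\pm2|\xi'|^2$, so it has a zero between these points. We can therefore find a sequence $\xi_n\to0$ with $\xi_n/|\xi_n|\to e_1$ along which $(a+ib)\cdot\hat S\xi=0$. Along this sequence $a\to e_2$ and $b\to e_3$. Dividing by $|\xi_n|$ and passing to the limit, we obtain
\[
\irt(u_2+iu_3)\,u_1\,dx=0 .\qedhere
\]
\end{proof}

\begin{corollary}\label{co:obl}
If $\kappa=1$, every solitary wave vanishes.
\end{corollary}

\begin{proof}
By \eqref{poho2} and Proposition \ref{pr:F}, $u_2=u_3=0$. Then $\de_1u_1=\dv u=0$, and $u_1\in L^2(\RT)$ forces $u_1=0$.
\end{proof}

\section{Solitary waves with vertical or zero velocity}\label{se:ax}

Throughout this section $\kappa=0$, so that $k=\beta e_3$ and $H=-q$.

When $\beta\ne0$ we use Long's linearization \cite{Long}, which does not in fact require axial symmetry. We combine it with Rellich's lemma \cite{R}: if $\lambda>0$ and $f\in L^2(\{|x|>R\})$ solves $\Delta f+\lambda f=0$ in $\{|x|>R\}$, then $f=0$ there.

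\begin{proposition}\label{pr:ax}
If $\kappa=0$ and $\beta\neq0$, every solitary wave vanishes.
\end{proposition}

\begin{proof}
Choose $R$ such that $|u|\le|\beta|/4$ outside $B_R$. Let $|x|>2R$, and suppose that $k\cdot x\ge0$. For $s\ge0$, as long as the streamline through $x$ stays outside $B_R$, we have
\[
|\Phi_s(x)|\ge|x+sk|-\tfrac14s|\beta|\ge\tfrac34\max\{|x|,s|\beta|\}.
\]
So it never reaches $B_R$, and it tends to infinity as $s\to+\infty$. If $k\cdot x\le0$, the same holds as $s\to-\infty$.

Let $O$ be the union of the streamlines which meet $\{|x|>2R\}$. This set is open, connected and invariant. Each of its streamlines tends to infinity in at least one time direction, and in particular $V\neq0$ in $O$.

By \eqref{tang} and Lemma \ref{le:tr}, the continuous function $q$ is constant along streamlines. It tends to zero at infinity, so $q=0$ in $O$. By \eqref{bern}, $W=\nu V$ a.e. in $O$, where $\nu=W\cdot V/|V|^2$ is locally bounded. Since $\dv W=0$, Lemma \ref{le:tr} shows that, for a.e. $x\in O$, we have $\nu(x)=\nu(\Phi_n(x))$ for all $n\in\mathbb Z$. Choosing a representative of $\omega$ which tends to zero at infinity, we have $\nu\to1/\beta$ at infinity. Hence $\nu=1/\beta$ a.e. in $O$, that is,
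\[
\curl u=\beta^{-1}u\qquad\hbox{in }O .
\]
It follows that $\Delta u+\beta^{-2}u=0$ in $O$. By Rellich's lemma $u=0$ in $\{|x|>2R\}$, and by analyticity $u=0$ in $O$. The streamlines in $O$ are therefore complete vertical lines. Every vertical line meets $\{|x|>2R\}$, so $O=\RT$.
\end{proof}

For a stationary flow the streamlines need not reach infinity, and we use the vortex lines instead.

\begin{proposition}\label{pr:st}
If $\kappa=\beta=0$, every solitary wave vanishes.
\end{proposition}

\begin{proof}
Now $V=u$ and $\n q=u\times W$. By \eqref{tang},
\begin{equation}\label{G}
\dv\big(G(q)W\big)=0\qquad\hbox{for every }G\in C^1(\R).
\end{equation}

{\it 1st step}: $u$ and $q$ vanish in a half-space.\\
Choose $R$ such that $|\omega|\le1/4$ a.e. in $U=\{x_3>R\}$. For $\varepsilon>0$ the function $(|q|-\varepsilon)_+^2$ has compact support. Testing \eqref{G} against $(x_3-R)_+$, we get
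\[
\int_U(|q|-\varepsilon)_+^2\,W_3\,dx=0 .
\]
Since $W_3\ge3/4$ in $U$ and $\varepsilon$ is arbitrary, $q=0$ in $U$. Then $u$ is parallel to $W$ a.e. in $U$, and so $u_1^2+u_2^2\le u_3^2/9$ there. On the other hand, Proposition \ref{pr:hel} with $\psi=(x_3-R)_+$ gives
\[
\int_U(u_1^2+u_2^2-u_3^2)\,dx=0 .
\]
Hence $u=0$ in $U$.

{\it 2nd step}: the set $N=\{u=0,\ q=0\}$ is invariant under vertical translations, up to null sets.\\
Take in \eqref{G} a uniformly bounded sequence of functions converging pointwise to $\one_{\{0\}}$. This gives
\begin{equation}\label{G0}
\dv\big(\one_{\{q=0\}}W\big)=0\qquad\hbox{in }\RT .
\end{equation}
The set $O=\{u\neq0\}$ is open and invariant. On $M=O\cap\{q=0\}$ we have $\n q=0$ a.e., so $\one_MW=\nu u$ a.e., where $\nu=W\cdot u/|u|^2$ on $M$ and $\nu=0$ elsewhere. The function $\nu$ is locally bounded in $O$, and $\dv(\nu u)=0$ in $O$ by \eqref{G0}. By Lemma \ref{le:tr}, $\nu$ is invariant under the flow in $O$. It is trivially invariant outside $O$.

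The truncations $\nu_n=\max\{-n,\min\{\nu,n\}\}$ are therefore bounded and invariant on $\RT$. Lemma \ref{le:tr} gives $\dv(\nu_nu)=0$ in the whole of $\RT$. Since $|\nu_nu|\le|W|$, we may let $n\to+\infty$ and obtain $\dv(\one_MW)=0$ in $\RT$. Subtracting this from \eqref{G0}, we find $\dv(\one_NW)=0$. But $\n u=0$, and so $W=e_3$, a.e. on $N$. Thus $\de_3\one_N=0$.

By the first step $N$ contains $U$. Hence $N$ has full measure in $\RT$, and $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
After the normalization of Section \ref{se:pre}, Corollary \ref{co:obl} and Propositions \ref{pr:ax} and \ref{pr:st} cover all velocities.
\end{proof}

\begin{remark}
The integrability assumption in Theorem \ref{th:main} cannot be dropped. Let $\beta\ne0$ and
\[
A=\curl\Big(\frac{\sin(|x|/\beta)}{|x|}\,e_3\Big),\qquad u=\curl A+\beta^{-1}A .
\]
Then $\curl u=\beta^{-1}u$, so \eqref{bern} holds with $k=\beta e_3$ and $q=0$. This classical flow, of the type considered in \cite{T}, is a smooth nontrivial localized solution with $|u|+|\n u|=O(1/|x|)$.
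\end{remark}

\begin{remark}
Theorem \ref{th:main} also holds in the half-space $\{x_3>0\}$, for horizontal $c$ and with the boundary condition $u_3=0$. It suffices to extend $u_1$, $u_2$ and $p$ evenly and $u_3$ oddly in $x_3$. By contrast, it fails between two horizontal walls. Indeed, the Coriolis force of a planar incompressible flow is a gradient, so every planar travelling vortex pair solves \eqref{P} in such a layer.
\end{remark}

\appendix

\section{}\label{app}

We prove here the parabolic Sobolev inequality needed in Proposition \ref{pr:A}.

\begin{lemma}\label{le:app}
Let $f\in L^6(\RT)$ with $\n f\in L^2(\RT)$, and suppose that $\de_3f=\de_1G_1+\de_2G_2$ for some $G=(G_1,G_2)\in L^2(\RT;\R^2)$. Then
\[
\|f\|_4^4\le C\,\|\n f\|_2^3\,\|G\|_2 .
\]
\end{lemma}

\begin{proof}
Let $f_n$ and $G^n$ be obtained from $f$ and $G$ by restricting their Fourier transforms to $\{1/n\le|\xi|\le n\}$. These functions belong to $H^j(\RT)$ for every $j$ and satisfy the same equation. Moreover $\n f_n\to\n f$ in $L^2(\RT)$, so $f_n\to f$ in $L^6(\RT)$. For every $t\in\R$,
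\begin{align*}
\int_{\R^2}f_n(x',t)^2\,dx'&=2\int_{\{x_3<t\}}f_n\,\de_3f_n\,dx\\
&=-2\int_{\{x_3<t\}}\big(G_1^n\,\de_1f_n+G_2^n\,\de_2f_n\big)\,dx\le2\,\|\n f\|_2\,\|G\|_2 .
\end{align*}
Apply Ladyzhenskaya's inequality
\[
\int_{\R^2}\phi^4\,dx'\le C\int_{\R^2}\phi^2\,dx'\int_{\R^2}|\n\phi|^2\,dx'
\]
to $\phi=f_n(\cdot,t)$ and integrate in $t$. This bounds $\|f_n\|_4^4$ by $C\|\n f\|_2^3\|G\|_2$, and Fatou's lemma completes the proof.
\end{proof}

\end{document}
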